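\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\poly}{\mathrm{poly}}
\begin{document}

\title{Universal quantum simulation with a Rydberg atom and polar molecules in static fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Rydberg atom surrounded by polar molecules realizes the $XX$ central spin model. We prove that this model becomes a universal quantum simulator once each molecule is given its own constant level shift. No drive acts during the evolution, and the molecules do not interact with one another. First, five molecules per bath spin suffice to simulate any $XXZ$ central spin model, including the Heisenberg model, with the atom as the central spin. Second, for any fixed nonzero atom-molecule couplings, the level shifts alone can program any spin Hamiltonian with few-body interactions. The number of molecules is linear in the size of the target, and the shifts and the running time are polynomial. Third, deciding whether the central spin has decohered at a given time is BQP-complete, even for equal couplings and a product initial state. A leading-order estimate for K and CaF gives Heisenberg couplings of about $2\pi\times11$\,kHz in the first scheme. The universal scheme is a result of principle, beyond present coherence times.
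\end{abstract}

\maketitle

\section{Introduction}

Central spin models describe one spin coupled to many others that do not interact among themselves. They are used for solid-state qubits in nuclear-spin baths and for star-shaped quantum networks. Dobrzyniecki and Tomza~\cite{DT} proposed to realize such a model with a Rydberg atom and polar molecules in optical tweezers. Their setup gives one family of Hamiltonians, the $XX$ model with a uniform bath field, which is integrable~\cite{Villazon}. They left $XXZ$ couplings, bath-bath interactions and several central spins as extensions calling for different or additional particles. Coherent spin exchange between one atom and one molecule has since been observed~\cite{Ruttley26}.

The usual way to enlarge the set of accessible models is to apply pulses. Periodic driving produces $XXZ$ and $XYZ$ interactions among atoms~\cite{Geier,Scholl} and among molecules~\cite{Miller,Lu}. Jiao \emph{et al.}~\cite{Jiao} proposed pulsed, atom-mediated interactions for the hybrid system, and Arenz \emph{et al.}~\cite{Arenz} studied the control of a spin star by driving its center. Microwave pulses are awkward in the hybrid system, because a field that rotates a molecule drives the atom thousands of times more strongly. For this reason the molecule in Ref.~\cite{Ruttley26} could not be rotated while the atom was in a Rydberg state. Static $XXZ$ couplings have been designed for arrays made entirely of Rydberg atoms~\cite{DHT,Kunimi}.

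Static Hamiltonians can also be universal. Cubitt, Montanaro and Piddock~\cite{CMP} proved this for $XX$ interactions with individually chosen strengths on a two-dimensional lattice. Recent work establishes universal computation, or BQP-completeness, for static impurities in fermionic baths~\cite{Pham,Arunachalam,Impurity} and for a qubit coupled to an interacting bath~\cite{Forecasting}. These results do not cover a star of noninteracting spins. In particular, replacing the spins of the $XX$ star by fermions gives a quadratic model that is easy to solve classically.

In this paper we show that constant level shifts of the molecules make the model of Ref.~\cite{DT} universal. Theorem~\ref{thm:xxz} gives an economical simulation of all $XXZ$ central spin models. Theorem~\ref{thm:univ}, the main result, gives all few-body spin Hamiltonians for any fixed nonzero couplings. Theorem~\ref{thm:bqp} shows that predicting the decoherence of the central spin is as hard as general quantum computation.

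The proofs build on perturbative gadgets~\cite{KKR,OT} and on multi-spin exchange through a shared mediator, which is known from circuit QED~\cite{Zhao,Zhang,Feuerpfeil}. The new ingredients are the encodings and the assignments of frequencies, which make exactly the wanted processes resonant although they all pass through the same atom.

Section~\ref{sec:model} defines the model. Sections~\ref{sec:xxz}, \ref{sec:univ} and \ref{sec:decoh} prove the three theorems. Section~\ref{sec:exp} discusses feasibility, and Sec.~\ref{sec:concl} concludes. Three lemmas are proved in the appendices.

\section{The model}
\label{sec:model}

\subsection{The atom-molecule system}

We take the two-level description of the particles from Ref.~\cite{DT}. The atom, labeled $0$, has states $\Downarrow,\Uparrow$. The molecules $k=1,\dots,N$ have states $\downarrow,\uparrow$. With $\hbar=1$ and $n_k=S^{(k)}_z+\frac12$,
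\begin{equation}
\label{eq:H}
\begin{split}
H&=\sum_{k=0}^N\omega_kn_k+V,\\
V&=\sum_{k=1}^NC_k\big(S^{(0)}_+S^{(k)}_-+S^{(0)}_-S^{(k)}_+\big).
\end{split}
\end{equation}
The dipolar couplings $C_k$ are set by the positions of the molecules. Their phases can be absorbed into the states $\uparrow$, and we use units with $|C_k|\le1$. The detunings $\omega_k$ are measured from a common microwave frequency, which multiplies the conserved number $\sum_kn_k$ and has been dropped.

In Ref.~\cite{DT} all molecules have the same $\omega_k$. Our only change is to let these constants differ, for example through light shifts. All theorems below are statements about Eq.~\eqref{eq:H}.

\subsection{Simulation of a target Hamiltonian}

Let $\mathcal E$ be an isometry that encodes the states of a target system with Hamiltonian $H_{\rm T}$. Its image is the code space. We say that $H$ simulates $H_{\rm T}$ up to time $T$, with error $\epsilon$ and slowdown $\Lambda$, if for some real $E_0$
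\begin{equation}
\label{eq:def}
\big\|e^{-i(H-E_0)\Lambda t}\mathcal E-\mathcal Ee^{-iH_{\rm T}t}\big\|\le\epsilon
\end{equation}
for all $0\le t\le T$. This operator-norm bound covers every initial target state, including all relative phases.

We control errors with the following form of degenerate perturbation theory, proved in Appendix~\ref{app:pt}.

\begin{lemma}
\label{lem:pt}
Let $h=\sum_{j=0}^p\lambda^jh_j$ with Hermitian $h_j$ and $0<\lambda\le1$. Let $\Pi$ project on $\ker h_0$, and let $P\le\Pi$ be a projector. Let $R$ be zero on $\ker h_0$ and $-h_0^{-1}$ on its complement. Define $W_0=P$ and
\begin{equation}
Y_j=\sum_{i=1}^jh_iW_{j-i},\qquad W_j=RY_j .
\end{equation}
Suppose that $\Pi Y_j=0$ for $j<p$ and that $K=\Pi Y_p$ is Hermitian. If $M\ge1$ bounds $\|h_j\|$ and $\|W_j\|$ for $1\le j\le p$, then for $t\ge0$
\begin{equation}
\label{eq:pt}
\big\|(e^{-iht/\lambda^p}-e^{-iKt})P\big\|\le2p^2M^3\lambda(1+t).
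\end{equation}
\end{lemma}

The inequality holds at each fixed $\lambda$, so the $h_j$ may depend on $\lambda$.

\section{$XXZ$ central spin models}
\label{sec:xxz}

The first target has $L$ bath spins $\vec s^{\,(j)}$ and the Hamiltonian
\begin{align}
\label{eq:xxz}
H_{XXZ}={}&B_0S^{(0)}_z+\sum_{j=1}^L\Big[B_js^{(j)}_z+J^z_jS^{(0)}_zs^{(j)}_z\nonumber\\
&+J^\perp_j\big(S^{(0)}_xs^{(j)}_x+S^{(0)}_ys^{(j)}_y\big)\Big].
\end{align}
The choice $J^z_j=J^\perp_j$ is the Heisenberg model of hyperfine coupling in a quantum dot.

\begin{theorem}
\label{thm:xxz}
Let all coefficients in Eq.~\eqref{eq:xxz} lie in $[-1,1]$. For any $T$ and $\epsilon$ there are couplings and detunings of $N=5L$ molecules for which $H$ simulates $H_{XXZ}$, with the atom as the central spin. The slowdown and the detunings are bounded by $\poly(L,T,1/\epsilon)$.
\end{theorem}

\subsection{Defining the effective bath spins}

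Bath spin $j$ consists of two pairs of molecules, $a_j$ and $b_j$, and a single molecule $c_j$. The two members of a pair have equal couplings and detunings. We work in the invariant subspace where each pair is symmetric, so that it is a spin 1 with ladder matrix elements $\sqrt2$. In terms of the excitation numbers $(N_a,N_b,N_c)$, the code states are
\begin{equation}
|s_z=-\tfrac12\rangle=|1,0,0\rangle,\qquad|s_z=+\tfrac12\rangle=|0,1,1\rangle .
\end{equation}

Put $f(i)=1+(4Li^2+i)/(40L^3)$ and
\begin{equation}
\nu_{b_j}=f(2j-1),\quad\nu_{c_j}=f(2j),\quad\nu_{a_j}=\nu_{b_j}+\nu_{c_j}.
\end{equation}
The last relations are the only ways in which one of these frequencies equals a sum of two. Indeed, all $\nu_b,\nu_c$ lie in $(1,\frac32)$ and all $\nu_a$ in $(2,3)$, so such a relation must read $f(i)+f(i')=\nu_{a_j}$. The sum $f(i)+f(i')$ determines $i+i'$, by reducing the numerator modulo $4L$. It then determines $i^2+i'^2$, and hence $\{i,i'\}$.

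All code states have the same eigenvalue $E$ of $H_0=\sum_{k\ge1}\nu_kn_k$, whatever the state of the atom. For $h_0=H_0-E$ we have $\|R\|\le40L^3$.

\subsection{Deriving the effective couplings}

Suppressing the index $j$, define
\begin{equation}
g_a=\frac{\sqrt{\nu_a}}2,\quad g_b=\frac{\sqrt{\nu_b}}2,\quad g_c=-\frac{J^\perp\nu_b\nu_c}{8g_ag_b}.
\end{equation}
Choose $C_a=g_a$, $C_b=(1-\lambda J^z)g_b$ and $C_c=g_c$, and write the interaction as $V=V_0+\lambda V_1$. We take
\begin{equation}
\lambda H=h_0+\lambda V_0+\lambda^2(V_1+A_2)+\lambda^3A_3 ,
\end{equation}
up to a constant, where $A_2$ and $A_3$ are one-body level shifts fixed below. We apply Lemma~\ref{lem:pt} with $p=3$ and with $P$ the projector on the code space.

\emph{First order.} No frequency vanishes, so $\Pi V_0P=\Pi V_1P=0$.

\emph{Second order.} The $3L$ frequencies are distinct, so $\Pi V_0RV_0P$ is diagonal. A pair with $N_b\in\{0,1\}$ contributes $2g_b^2N_b/\nu_b$ if the atom is down and $-2g_b^2/\nu_b$ if it is up. Together this is
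\begin{equation}
\label{eq:pair}
\tfrac12\big[N_b(1-n_0)-n_0\big],
\end{equation}
and the same formula holds for the pair $a$. The single molecule contributes $\chi(N_c-n_0)$, where $\chi=g_c^2/\nu_c$. Since $N_a+N_b=1$ on the code space, the total is
\begin{equation}
\sum_j\Big[\tfrac12-\tfrac32n_0+\chi_j(N_{c_j}-n_0)\Big].
\end{equation}
This is a one-body operator. Taking $A_2$ to be its negative gives $\Pi Y_2=0$.

\emph{Third order.} Because $A_2$ commutes with $h_0$,
\begin{equation}
K=\Pi\big(V_0RV_0RV_0+V_0RV_1+V_1RV_0+A_3\big)P .
\end{equation}
In the first term, an atom that starts up gives away an excitation, takes one, and gives one again. By the choice of frequencies, the only resonant process is $|{\Uparrow};1,0,0\rangle\to|{\Downarrow};0,1,1\rangle$ within one bath spin. For an atom that starts down, only the reverse process is resonant. The two orderings have denominators $(-\nu_b)\nu_c$ and $(-\nu_c)\nu_b$, so the amplitude is
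\begin{equation}
-\frac{2(\sqrt2g_a)(\sqrt2g_b)g_c}{\nu_b\nu_c}=\frac{J^\perp}2 .
\end{equation}
The two terms with $V_1$ give $-2J^z$ times Eq.~\eqref{eq:pair}. On the code space $N_b=N_c=s_z+\frac12$, so they equal
\begin{equation}
J^z\big(S^{(0)}_zs_z+\tfrac32n_0-\tfrac12N_c-\tfrac14\big).
\end{equation}
With
\begin{equation}
A_3=\Big(B_0-\tfrac32\sum_jJ^z_j\Big)n_0+\sum_j\big(B_j+\tfrac12J^z_j\big)N_{c_j},
\end{equation}
we obtain $K=H_{XXZ}$ up to a constant.

Here $M=\poly(L)$. Setting $\lambda=\epsilon/[18M^3(1+T)]$ and $\Lambda=\lambda^{-2}$ proves Theorem~\ref{thm:xxz}. \hfill$\square$

In laboratory units, the couplings are, to leading order in $C/\omega$,
\begin{equation}
\label{eq:lab}
J^\perp\simeq-\frac{8C_aC_bC_c}{\omega_b\omega_c},\qquad
J^z\simeq2\Big(\frac{C_a^2}{\omega_a}-\frac{C_b^2}{\omega_b}\Big).
\end{equation}
The Ising term therefore needs no permanent dipole moments. The anisotropy can be chosen separately for each bath spin.

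\section{General spin models}
\label{sec:univ}

We now regard the couplings as given and adjust only the detunings. Each target spin is stored in six \emph{register} molecules, grouped into two triples:
\begin{equation}
\label{eq:code}
|0\rangle\mapsto|{\uparrow\uparrow\uparrow}\,{\downarrow\downarrow\downarrow}\rangle,\qquad
|1\rangle\mapsto|{\downarrow\downarrow\downarrow}\,{\uparrow\uparrow\uparrow}\rangle .
\end{equation}
The atom starts in $\Downarrow$, and every other molecule starts in a fixed state $\downarrow$ or $\uparrow$.

\begin{theorem}
\label{thm:univ}
Fix $q$. Let $H_{\rm T}$ act on $L$ spins $1/2$ and be a sum of $m$ real symmetric terms, each of norm at most $1$ and acting on at most $q$ spins. Let
\begin{equation}
N\ge6L+9q\,5^qm ,
\end{equation}
and let $C_1,\dots,C_N\in[C_{\min},1]$ be arbitrary, with $C_{\min}>0$. For any $T$ and $\epsilon$ there are detunings for which $H$ simulates $H_{\rm T}$ with the encoding~\eqref{eq:code}. The slowdown, the detunings and the classical time needed to compute them are bounded by $\poly(N,T,1/\epsilon,1/C_{\min})$.
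\end{theorem}

Polynomials and constants in this section may depend on $q$. Complex Hamiltonians are covered by a standard device~\cite{CMP} that raises $L$ and $q$ by one. The operator $\mathrm{Re}H_{\rm T}\otimes1+\mathrm{Im}H_{\rm T}\otimes i\sigma_y$ is real, and it acts as $H_{\rm T}$ when the added spin has $\sigma_y=1$.

The proof has two perturbative stages. Eliminating the atom leaves a four-spin exchange among the molecules. We arrange these exchanges into loops, and eliminating a loop leaves one chosen matrix element of $H_{\rm T}$, plus diagonal terms that can be compensated.

\subsection{Four-spin exchange}

\begin{lemma}
\label{lem:four}
Let $\nu_1,\dots,\nu_N$ be distinct integer multiples of $\gamma\in(0,1]$, with $\nu_c+\nu_d\ne\nu_a$ for all $a,c,d$. Let $|\delta_k|\le2$. Set $\omega_0=0$ and
\begin{equation}
\label{eq:omega}
\omega_k=\frac{\nu_k}\lambda-\lambda\frac{C_k^2}{\nu_k}
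+\lambda^3\Big[\delta_k-\sum_{l\ne k}\frac{C_k^2C_l^2}{\nu_k^2(\nu_k-\nu_l)}\Big].
\end{equation}
On any eigenspace of $H_0=\sum_k\nu_kn_k$, with the atom in $\Downarrow$ (upper sign) or $\Uparrow$ (lower sign), $e^{-iHt/\lambda^3}$ equals $e^{-iK_\pm t}$ up to a phase linear in $t$ and an error $\lambda(1+t)\poly(N,1/\gamma)$. Here
\begin{align}
K_\pm&=\sum_k\delta_kn_k\pm\sum J_{ab,cd}\,S^{(a)}_+S^{(b)}_+S^{(c)}_-S^{(d)}_-,\\
J_{ab,cd}&=-2C_aC_bC_cC_d\,\frac{\nu_a+\nu_b}{\nu_a\nu_b\nu_c\nu_d}.\label{eq:J}
\end{align}
The second sum runs over ordered pairs of disjoint two-element sets $\{a,b\}$, $\{c,d\}$ with $\nu_a+\nu_b=\nu_c+\nu_d$.
\end{lemma}

Fourth-order exchange of this type is known~\cite{Zhao,Feuerpfeil}. Appendix~\ref{app:four} derives it with the error bound we need. Two of its features are used below. There are no terms $n_an_c$, and the amplitude can be made small at fixed couplings by making $\nu_a+\nu_b$ small.

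\subsection{Defining the loops}

For each target spin we require that
\begin{equation}
\label{eq:triple}
\sum_{k\in\text{first triple}}\nu_k=\sum_{k\in\text{second triple}}\nu_k .
\end{equation}
All code states then lie in one eigenspace of $H_0$. A single exchange cannot flip a target spin, because it moves only two excitations.

A loop $\alpha=(\mathcal S,x,y)$ is specified by an ordered set $\mathcal S$ of $s$ target spins and two bit strings $x,y$ on it, possibly equal. Put $r=3s$. Let $u_1,\dots,u_r$ be the register molecules that are excited in $x$, listed triple by triple. Let $v_1,\dots,v_r$ be those excited in $y$.

The loop has $3r$ molecules of its own. There are $r$ \emph{parking} molecules $w_1,\dots,w_r$. There are also $2r$ \emph{pointer} molecules $p_I$, labeled by the cycle of sets
\begin{equation}
\label{eq:cycle}
\emptyset,\{1\},\{1,2\},\dots,\{1,\dots,r\},\{2,\dots,r\},\dots,\{r\}.
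\end{equation}
In a code state, $p_\emptyset$ is the only excited molecule of the loop. The pointer frequencies are
\begin{equation}
\label{eq:pointer}
\nu(p_I)=\nu(p_\emptyset)+\sum_{j\in I}\big[\nu(u_j)-\nu(w_j)\big]
\end{equation}
for initial segments $I$. For final segments, $v_j$ replaces $u_j$. The two rules agree on the full set by Eq.~\eqref{eq:triple}.

This makes the following $2r$ exchanges resonant, for $j=1,\dots,r$:
\begin{equation}
\label{eq:steps}
\begin{aligned}
(p_{\{1,\dots,j-1\}},u_j)&\leftrightarrow(p_{\{1,\dots,j\}},w_j),\\
(p_{\{j,\dots,r\}},w_j)&\leftrightarrow(p_{\{j+1,\dots,r\}},v_j).
\end{aligned}
\end{equation}
We call them \emph{steps}. As the pointer excitation goes around the cycle, the excitations of $x$ are parked one by one and then released into $y$. The label $I$ records which parking molecules are excited.

The frequencies will be close to the nominal values
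\begin{equation}
\label{eq:nominal}
\begin{gathered}
\nu(\text{register})=1,\qquad\nu(\text{parking})=3,\\
\nu(p_I)=-1-2|I|+\theta_\alpha ,
\end{gathered}
\end{equation}
which satisfy Eqs.~\eqref{eq:triple} and \eqref{eq:pointer} for any $\theta_\alpha$. Surplus molecules are treated as unexcited parking molecules that belong to no loop. Let $\mathcal L$ be the space of states with exactly one excited pointer molecule in each loop.

\begin{lemma}
\label{lem:freq}
Let $|\theta_\alpha|\le1/10$, and let $1/\eta\ge10$ be an integer. One can compute in polynomial time frequencies that obey Eqs.~\eqref{eq:triple} and \eqref{eq:pointer}, lie within $\eta$ of the nominal values, and satisfy the hypotheses of Lemma~\ref{lem:four} with $\gamma\ge\eta/\poly(N)$. For these frequencies $K_\pm$ preserves $\mathcal L$, and the only exchanges acting on $\mathcal L$ are the steps~\eqref{eq:steps}.
\end{lemma}

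The proof is in Appendix~\ref{app:freq}.

\subsection{Deriving the effective interactions}

Consider a step between pointer sets of sizes $i$ and $i+1$, and let $\mathcal C$ be the product of its four couplings. By Eqs.~\eqref{eq:J} and \eqref{eq:nominal}, its nominal amplitude is
\begin{equation}
\label{eq:amp}
\frac{2\,\mathcal C\,(2i-\theta_\alpha)}{3(2i+1-\theta_\alpha)(2i+3-\theta_\alpha)} .
\end{equation}
The two \emph{end} steps have $i=0$ and amplitude $-\frac29\mathcal C\theta_\alpha+O(\theta_\alpha^2)$. All other steps are \emph{interior}, and at $\theta_\alpha=0$ their amplitudes lie in $(0,\frac4{45}]$.

Number the steps $1,\dots,\ell+1$ along the cycle, where $\ell=2r-1$. Let $\kappa_2,\dots,\kappa_\ell$ be the nominal interior amplitudes at $\theta_\alpha=0$. Let $\kappa_1$ and $\kappa_{\ell+1}$ be the values of $-\frac29\mathcal C$ for the end steps.

Call a loop \emph{active} when its pointer excitation is away from $p_\emptyset$. We give an active loop the energy $D_\alpha\in\{1,-2\}$. That is, $\delta_k=D_\alpha$ on its pointer molecules with $I\ne\emptyset$, and $\delta_k=0$ on all other molecules.

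Let $G_i$ be the $i\times i$ tridiagonal matrix with diagonal entries $D_\alpha$ and off-diagonal entries $\kappa_2,\dots,\kappa_i$. Put $\Delta_i=\det G_i$ and $\Delta_0=1$, and define
\begin{equation}
\label{eq:Ff}
F_\alpha=(-1)^\ell\frac{\kappa_1\cdots\kappa_{\ell+1}}{\Delta_\ell},\qquad
f_i=\frac{(\kappa_1\cdots\kappa_i)^2}{\Delta_{i-1}\Delta_i}.
\end{equation}
Let $Q_i$ project on the target states whose first $\min(\lceil i/3\rceil,s)$ spins in $\mathcal S$ agree with $x$. Define $f_i'$ and $Q_i'$ in the same way for the cycle run backwards, so that $Q_i'$ compares the last spins of $\mathcal S$ with $y$.

\begin{lemma}
\label{lem:loop}
Let $0\le\rho_\alpha\le\rho$ with $\rho\ge1$, and let $0<\mu\le1/(10\sqrt\rho)$. Take $\theta_\alpha=\mu\sqrt{\rho_\alpha}$ and $\eta\le\mu^2$. On the code space, $e^{-iK_+t/\mu^2}$ equals $\exp(-it\sum_\alpha\rho_\alpha K_\alpha)$ up to an error $\mu(1+t)\poly(N,\rho)$, where
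\begin{equation}
\label{eq:Kalpha}
K_\alpha=F_\alpha\big(|y\rangle\langle x|+|x\rangle\langle y|\big)-\sum_{i=1}^\ell\big(f_iQ_i+f'_iQ'_i\big).
\end{equation}
\end{lemma}

\begin{proof}
Work in $\mathcal L$. Let $h_0$ consist of $\sum_k\delta_kn_k$ and the interior steps with amplitudes $\kappa_i$. Put $h_1=(K_+-h_0)/\mu$ and $h_2=0$. Then $h_1$ contains the end steps, with amplitudes $\sqrt{\rho_\alpha}\kappa+O(\mu\rho)$, and corrections of size $O(\sqrt\rho)$ to the interior steps.

The operator $h_0$ preserves the set of active loops. With one or two active loops, its diagonal part is $1$, $-2$, $2$, $-1$ or $-4$. The interior steps of one loop have total norm at most $8/45$. Hence $h_0$ is invertible in these sectors, and $\|R\|\le2$ there.

Apply Lemma~\ref{lem:pt} with $p=2$ and with $P$ the projector on the code space. The range of $Y_1$ has one active loop, and that of $Y_2$ has at most two. It follows that $\Pi Y_1=0$ and $M=\poly(N,\rho)$. The operator $\Pi Y_2$ consists of the processes that enter one loop by an end step and leave it by an end step.

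To evaluate them, start from an encoded basis state and run loop $\alpha$ forwards. A parking step is possible exactly when its $u_j$ is excited. Once all $r$ excitations are parked, the register of $\mathcal S$ is empty and no later step is blocked. Thus the first $i$ steps are possible exactly when $Q_i=1$. Each configuration admits at most one forward and one backward step. If $i\le\ell$ is the last position reached, the relevant block of $h_0$ is therefore $G_i$.

Leaving by step $1$ restores the initial state. The amplitude, divided by $\rho_\alpha$, is $-\kappa_1^2(G_i^{-1})_{11}$. If $i=\ell$, the loop can also be left by step $\ell+1$, which replaces $x$ by $y$ with amplitude $-\kappa_1\kappa_{\ell+1}(G_\ell^{-1})_{\ell1}$. Both outcomes are code states, so $\Pi Y_2=Ph_1Rh_1P$ is Hermitian.

Cramer's rule gives
\begin{equation}
(G_i^{-1})_{i1}=(-1)^{i-1}\frac{\kappa_2\cdots\kappa_i}{\Delta_i},\quad
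(G_i^{-1})_{ii}=\frac{\Delta_{i-1}}{\Delta_i}.
\end{equation}
The second amplitude is therefore $F_\alpha$. Block inversion gives
\begin{equation}
(G_i^{-1})_{11}-(G_{i-1}^{-1})_{11}=\frac{[(G_i^{-1})_{i1}]^2}{(G_i^{-1})_{ii}}=\frac{f_i}{\kappa_1^2},
\end{equation}
with $(G_0^{-1})_{11}=0$. The first amplitude is therefore $-(f_1+\dots+f_i)$.

Adding the backward processes yields Eq.~\eqref{eq:Kalpha}. The $O(\mu\rho)$ corrections to the end steps change the generator by at most $\mu\,\poly(N,\rho)$, which is within the stated error.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Introduce one loop for every nonempty subset $\mathcal S$ of the support of a term of $H_{\rm T}$ and every unordered pair $x,y$ of strings on $\mathcal S$, including $x=y$. There are at most $5^qm$ loops, each with at most $9q$ molecules.

Every eigenvalue of $G_i$ has the sign of $D_\alpha$ and modulus between $\frac12$ and $3$. Hence $f_i$ and $f_i'$ have the sign of $D_\alpha$ and are bounded by a constant. Since $\ell$ is odd and $\kappa_1\cdots\kappa_{\ell+1}>0$, the number $F_\alpha$ has the opposite sign. Moreover $|F_\alpha|\ge\mathrm{const}\times C_{\min}^{24q}$.

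Expand each term of $H_{\rm T}$ in the operators $|y\rangle\langle x|+|x\rangle\langle y|$ on its support. For each loop with $x\ne y$, choose $D_\alpha$ and $\rho_\alpha\ge0$ so that $\rho_\alpha F_\alpha$ is the required coefficient. What remains to be produced is a linear combination of projectors $|x\rangle\langle x|$ on the sets $\mathcal S$.

For a loop with $x=y$, the coefficient of $|x\rangle\langle x|$ in Eq.~\eqref{eq:Kalpha} is
\begin{equation}
2F_\alpha-\sum_{i\ge r-2}(f_i+f_i').
\end{equation}
All its contributions have the same sign, which we choose through $D_\alpha$, so its modulus is at least $2|F_\alpha|$. The other projectors in $K_\alpha$ act on proper subsets of $\mathcal S$. We can therefore match the remaining coefficients in the order $|\mathcal S|=q,q-1,\dots,1$. This gives $\sum_\alpha\rho_\alpha K_\alpha=H_{\rm T}$ exactly. Each of the $q+1$ rounds multiplies the sum of the moduli of the outstanding coefficients by at most $\poly(1/C_{\min})$, so $\rho=\poly(N,1/C_{\min})$.

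Choose $\mu$ so that the error in Lemma~\ref{lem:loop} is at most $\epsilon/2$ for $t\le T$. Take the frequencies from Lemma~\ref{lem:freq} with $\eta=1/\lceil\mu^{-2}\rceil$. Choose $\lambda$ so that the error in Lemma~\ref{lem:four} is at most $\epsilon/2$ for times up to $T/\mu^2$. All three parameters are inverse polynomials. The detunings~\eqref{eq:omega} then satisfy Eq.~\eqref{eq:def} with $\Lambda=\lambda^{-3}\mu^{-2}$.
\end{proof}

The theorem applies to the ring of Ref.~\cite{DT} at every tilt angle for which no coupling vanishes, including the angle at which all couplings are equal. Its targets include central spin models with arbitrary coupling tensors, with bath-bath interactions, and with several central spins. In this scheme the simulated central spins are themselves stored in molecules.

All code states have the same number of excitations, so the large common transition frequency contributes only a global phase. This removes the phase problem that restricted the transfer protocol of Ref.~\cite{DT} to classical bits.

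\section{Central spin decoherence}
\label{sec:decoh}

Reference~\cite{DT} measures decoherence by the length of the vector $\langle\vec S^{(0)}\rangle$, which is $1/2$ for a pure state and $0$ for a fully mixed one. We now determine how hard it is to predict this length for the atom itself.

\begin{theorem}
\label{thm:bqp}
Let all $C_k=1$. The input consists of detunings, a state $\uparrow$ or $\downarrow$ for each molecule, and a time $t$, with $|\omega_k|$ and $t$ bounded by the input length. The atom starts in $(|{\Downarrow}\rangle+|{\Uparrow}\rangle)/\sqrt2$. It is BQP-complete to decide whether $|\langle\vec S^{(0)}(t)\rangle|\le0.1$ or $|\langle\vec S^{(0)}(t)\rangle|\ge0.4$, given that one of the two holds.
\end{theorem}

\begin{proof}
The problem is in BQP by standard Hamiltonian simulation~\cite{Lloyd}. For hardness, we first make one term of the simulated Hamiltonian depend on the state of the atom.

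\emph{An odd loop.} By Lemma~\ref{lem:four}, flipping the atom reverses the sign of every $\kappa_i$. In Eq.~\eqref{eq:Kalpha} this leaves $f_i$ and $f_i'$ unchanged and multiplies $F_\alpha$ by $(-1)^{\ell+1}$. The loops used so far have an even number $\ell+1$ of steps and are unaffected.

To obtain an odd number, add a parking molecule $w_{2'}$ and put $v_{2'}=v_2$. In the cycle~\eqref{eq:cycle}, replace $\{2,\dots,r\}$ by the two successive sets $\{1,2',3,\dots,r\}$ and $\{2',3,\dots,r\}$. Their frequencies follow the rule for final segments. The additional step moves the parked excitation from $w_2$ to $w_{2'}$. Its nominal amplitude at $\theta_\alpha=0$ is $4(r-1)/[9(2r+1)^2]$, which lies in $(0,\frac4{45})$. Appendix~\ref{app:freq} shows that Lemma~\ref{lem:freq} still holds. The proof of Lemma~\ref{lem:loop} then applies with $\ell=2r$, and now $F_\alpha$ changes sign with the state of the atom.

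\emph{The circuit.} A problem in BQP is decided, with error at most $0.01$, by a circuit of Hadamard and Toffoli gates acting on a basis state~\cite{Shi}. Append two gates that take the AND of the answer with a fair coin. The new output bit equals $1$ with probability $p\in[0.495,0.5]$ for yes instances and $p\le0.005$ for no instances. Call the gates $U_1,\dots,U_{g-1}$. Add a last gate $U_g=|0\rangle\langle0|\pm|1\rangle\langle1|$ on the output bit.

Following Feynman and Peres~\cite{Feynman,Peres}, introduce clock spins $0,\dots,g$, of which only spin $0$ is initially excited, and set
\begin{equation}
H_\pm=\sum_{i=1}^g\frac{\sqrt{i(g+1-i)}}{2(g+1)}\big(\sigma_i^+\sigma_{i-1}^-U_i+\mathrm{H.c.}\big).
\end{equation}
On the $g+1$ successive states of the computation, $(g+1)H_\pm$ acts as the $x$ component of a spin $g/2$. At $T=\pi(g+1)$ the clock has therefore reached $g$ and all gates have been applied. The two final states satisfy $\langle\psi_+|\psi_-\rangle=1-2p$.

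\emph{The simulation.} The Hamiltonians $H_\pm$ are real and have $q=5$. They differ only in the sign of one term of the form $|y\rangle\langle x|+|x\rangle\langle y|$ on three spins. Produce this term with an odd loop. The sign of its $F_\alpha$ is immaterial, since reversing it interchanges $H_+$ and $H_-$. Produce the other terms, and cancel the diagonal part of the odd loop, with even loops as in Theorem~\ref{thm:univ}.

Take $\epsilon=0.01$ for both states of the atom. At time $\Lambda T$, the state is then within $0.02$ of
\begin{equation}
\big(|{\Downarrow}\rangle|\psi_\pm\rangle+e^{i\varphi}|{\Uparrow}\rangle|\psi_\mp\rangle\big)/\sqrt2 ,
\end{equation}
up to a global phase, with $\psi_\pm$ encoded in the molecules. Hence $|\langle\vec S^{(0)}\rangle|$ is within $0.02$ of $|1-2p|/2$. It is below $0.1$ for yes instances and above $0.4$ for no instances. All parameters are polynomially bounded, so padding the input completes the reduction.
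\end{proof}

Unless classical computers can efficiently simulate all quantum computations, no efficient classical method predicts central spin decoherence for all patterns of static fields. This is a worst-case statement. It does not concern typical baths or the uniform-field model.

\section{Experimental feasibility}
\label{sec:exp}

\subsection{Coupling strengths}

For K and CaF at a distance of $1.5\,\mu$m, Ref.~\cite{DT} gives $C=2\pi\times287$\,kHz and zero-temperature Rydberg lifetimes of $340$ and $520\,\mu$s. Consider one bath spin of Sec.~\ref{sec:xxz} with
\begin{align*}
(\omega_a,\omega_b,\omega_c)&\simeq2\pi\times(6.0,\,2.6,\,3.4)\ \mathrm{MHz},\\
(|C_a|,|C_b|,|C_c|)&=2\pi\times(287,\,147,\,287)\ \mathrm{kHz}.
\end{align*}
The pair $b$ then sits at about $1.9\,\mu$m, and every ratio $|C|/\omega$ is below $0.09$. Equation~\eqref{eq:lab} gives $|J^\perp|\simeq J^z\simeq2\pi\times11$\,kHz, which is the Heisenberg point. A full spin exchange takes $\pi/|J^\perp|\simeq45\,\mu$s, well within the lifetimes. This is a leading-order estimate. The worst-case bound~\eqref{eq:pt} is too conservative to certify it.

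Site-selective light shifts of molecules in tweezers have been demonstrated~\cite{Ruttley24,Picard}. The symmetric state of a pair can be prepared by bringing that pair alone into resonance with an excited atom for a time $\pi/(2\sqrt2|C|)$. The value of $s_z$ is read from the single molecule $c$.

\subsection{Limitations}

A perturbation $\delta H$ adds at most $\|\delta H\|\Lambda T$ to the error in Eq.~\eqref{eq:def}, so inverse-polynomial precision is sufficient in all three theorems. In practice the resonances must be held to a small fraction of the effective couplings. With the field sensitivity quoted in Ref.~\cite{DT}, a stability of $2\pi\times1$\,kHz requires about $1$\,mG. This is a hundred times better than assumed there.

Equation~\eqref{eq:H} omits Rydberg decay, particle motion and direct interactions between molecules, and we have not analyzed these effects. They become more important with system size, because the effective couplings decrease. We expect the scheme of Sec.~\ref{sec:xxz} to be limited at present to a few bath spins. The scheme of Sec.~\ref{sec:univ} has large constants and polynomials of high degree, and it is not within reach of current experiments.

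\section{Conclusion}
\label{sec:concl}

We have shown that the $XX$ central spin model with constant local fields is a universal quantum simulator. With five molecules per bath spin it reproduces every $XXZ$ central spin model. With a number of molecules linear in the size of the target, and for any fixed nonzero couplings, it reproduces every few-body spin Hamiltonian. Predicting the decoherence of its central spin is BQP-complete.

The main open problem is to reduce the slowdown of the general construction. It would also be useful to know whether the atom can remain the central spin in an economical static simulation of $XYZ$ couplings.

\appendix

\section{Proof of Lemma~\ref{lem:pt}}
\label{app:pt}

Let $W=\sum_{j=0}^p\lambda^jW_j$. Since $h_0P=0$ and $h_0W_j+Y_j=\Pi Y_j$,
\begin{equation}
hW=\lambda^pK+\sum_{i+j>p}\lambda^{i+j}h_iW_j ,
\end{equation}
where $1\le i,j\le p$. The last sum has norm at most $p^2M^2\lambda^{p+1}$. We also have $\|W-P\|\le pM\lambda$ and $\|K\|\le pM^2$. Since $K=KP$ is Hermitian, $K=PK$. Therefore
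\begin{equation}
\|\lambda^{-p}hW-WK\|\le2p^2M^3\lambda .
\end{equation}
Integrating the derivative of $e^{-ih(t-\tau)/\lambda^p}We^{-iK\tau}$ over $\tau\in[0,t]$ gives
\begin{equation}
\|e^{-iht/\lambda^p}W-We^{-iKt}\|\le2p^2M^3\lambda t .
\end{equation}
Replacing $W$ by $P$ in both places costs at most $2pM\lambda$. This proves Eq.~\eqref{eq:pt}.

\section{Proof of Lemma~\ref{lem:four}}
\label{app:four}

Write $\lambda H=H_0+\lambda V+\lambda^2A_2+\lambda^4A_4$. Here $A_2=-\sum_kC_k^2n_k/\nu_k$, and $A_4$ is the one-body operator defined by the bracket in Eq.~\eqref{eq:omega}. Apply Lemma~\ref{lem:pt} with $p=4$ and $h_0=H_0-E$. Let $P$ project on the states with $H_0=E$ and the atom down. Since $\|R\|\le1/\gamma$, we have $M=\poly(N,1/\gamma)$.

Successive factors of $V$ lower a molecule $c$, raise $a$, lower $d$ and raise $b$. The denominators at odd orders are $\nu_c$ and $\nu_c-\nu_a+\nu_d$. Both are nonzero by hypothesis, so $\Pi Y_1=\Pi Y_3=0$. At second order, resonance requires $a=c$, and the resulting shift is canceled by $A_2$. Thus $\Pi Y_2=0$, and
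\begin{equation}
K=P\big(VRVRVRV+VRA_2RV+A_4\big)P .
\end{equation}

In the first term, the middle factor $R$ removes $a=c$. If $\{a,b\}$ and $\{c,d\}$ share an element, resonance and the distinctness of the frequencies force $a=d$ and $b=c$. Otherwise all four molecules are different, because a spin $1/2$ cannot be raised or lowered twice in succession.

The diagonal part of the first two terms is
\begin{equation}
\sum_{c}\sum_{a\ne c}\frac{C_a^2C_c^2}{\nu_c^2}\,n_c\Big[\frac{1-n_a}{\nu_c-\nu_a}-\frac{n_a}{\nu_a}\Big].
\end{equation}
The coefficient of $n_an_c$ in the summand is $-C_a^2C_c^2/[\nu_a\nu_c(\nu_c-\nu_a)]$. It is antisymmetric in $a$ and $c$ and cancels in the sum. The remaining one-body part combines with $A_4$ to give $\sum_k\delta_kn_k$.

For four different molecules, put $\xi=\nu_c-\nu_a=\nu_b-\nu_d$. The orderings $(c,a,d,b)$ and $(d,b,c,a)$ contribute $C_aC_bC_cC_d$ times
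\begin{equation}
\frac1{\nu_c\xi\nu_b}-\frac1{\nu_d\xi\nu_a}=-\frac{\nu_a+\nu_b}{\nu_a\nu_b\nu_c\nu_d},
\end{equation}
because $\nu_b\nu_c-\nu_a\nu_d=\xi(\nu_a+\nu_b)$. The other two orderings follow by interchanging $a$ and $b$ and give the same value. This proves Eq.~\eqref{eq:J}.

For an atom in $\Uparrow$, flip all spins. This preserves $V$ and, up to a constant, reverses every $\omega_k$. By Eq.~\eqref{eq:omega}, it amounts to $(\nu,\delta)\to(-\nu,-\delta)$. The amplitude~\eqref{eq:J} is odd in $\nu$. Applying the result for $\Downarrow$ and flipping back gives $K_-$ up to a constant.

\section{Proof of Lemma~\ref{lem:freq}}
\label{app:freq}

Take as free variables five register frequencies per target spin, all parking frequencies, and $\nu(p_\emptyset)$ for each loop. By Eqs.~\eqref{eq:triple} and \eqref{eq:pointer}, every frequency is an integer linear form in these variables, with coefficients whose moduli sum to $O(q)$. Different molecules have different forms.

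\subsection{Removing accidental resonances}

There are at most $N^4$ forms $\nu_a+\nu_b-\nu_c-\nu_d$, with repeated indices allowed. Assign integers from $\{0,\dots,N^4\}$ to the free variables one at a time. A form that is not identically zero forbids at most one value of its last variable, so all such forms can be kept nonzero. Call the resulting integer frequencies $\zeta_k$, and put $Z=\max_k|\zeta_k|=O(qN^4)$.

Round each $\theta_\alpha$ to the nearest multiple of $\eta$, and add $\gamma\zeta_k$ to the resulting nominal frequencies, with $\gamma=\eta/(8Z)$. The new frequencies obey Eqs.~\eqref{eq:triple} and \eqref{eq:pointer}. They are multiples of $\gamma$ and lie within $\eta$ of Eq.~\eqref{eq:nominal}.

A form that is not identically zero now equals a multiple of $\eta$ plus a nonzero number of modulus at most $\eta/2$, so it does not vanish. The case $b=d$ shows that the frequencies are distinct. Each frequency is within $1/5$ of an odd integer, so $\nu_c+\nu_d\ne\nu_a$.

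\subsection{Classifying the remaining resonances}

Every remaining resonance holds identically in the free variables. Comparing the coefficients of $\nu(p_\emptyset)$ shows that it conserves the number of pointer excitations in each loop. Hence $\mathcal L$ is invariant, and an exchange acting on $\mathcal L$ has at most one pointer molecule of a given loop on each side.

Suppose the exchange involves no pointer molecule. Then it involves no parking molecule either, since that frequency would appear only once. Four distinct register molecules cannot be resonant, because the relations~\eqref{eq:triple} have disjoint supports of size six.

So a pointer excitation moves from $p_I$ to $p_{I'}$, with $I\ne I'$, while another excitation moves from some $d$ to some $b$. Compare the coefficients of the parking frequencies of this loop. If $j\in I'\setminus I$, then $b=w_j$. If $j\in I\setminus I'$, then $d=w_j$. Each of the two differences therefore has at most one element, which leaves two cases.

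(i) The sets differ by one element. They are then neighbors in the cycle~\eqref{eq:cycle}, and three of the four molecules are those of a step. So is the fourth, because the frequencies are distinct.

(ii) The sets have equal size and differ by exchanging one element. The only such pairs are $\{1\},\{r\}$ and $\{1,\dots,r-1\},\{2,\dots,r\}$. By Eqs.~\eqref{eq:triple} and \eqref{eq:pointer}, resonance would require $u_1=v_r$ or $u_r=v_1$, respectively. Both are impossible, because $u_1,v_1$ are first members of triples and $u_r,v_r$ are third members.

In the odd loop of Sec.~\ref{sec:decoh}, we must also consider pairs in which a set contains $2'$. The two such sets are neighbors. Any other partner of either set must contain $\{3,\dots,r\}$, so it is $\{3,\dots,r\}$ or $\{1,\dots,r\}$. The set $\{3,\dots,r\}$ lacks two elements of $\{1,2',3,\dots,r\}$, and $\{2',3,\dots,r\}$ lacks two elements of $\{1,\dots,r\}$. The two remaining pairs are steps of the odd loop.

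\end{document}
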